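\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\M{{\mathcal M}}
\newcommand\Mb{{\overline{\mathcal M}}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Ic{{\mathcal I}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Nats{{\mathbf N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rp}{rp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Single commutators and sums of two commutators]
{Single commutators and sums of two commutators in modules of type II factors}
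\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ic$ and $\Jc$ be bimodules of $\tau$--measurable operators over a type II
factor with separable predual. Dykema and Kalton determined the linear span of
the commutators $[A,B]$ with $A\in\Ic$ and $B\in\Jc$. We show that every element
of this span is a sum of two such commutators, and that two is best possible.
Under a growth condition satisfied by all quasi--Banach bimodules, we determine
exactly which operators are single commutators. Both results hold also for ideals
of $B(\Hc)$.
\end{abstract}

\maketitle

\section{Introduction and description of results}

Let $\M\subseteq B(\Hc)$ be a factor of type II$_1$ or II$_\infty$ with separable
predual and trace $\tau$, where $\tau(1)\in\{1,\infty\}$. Let $\Mb$ be its algebra
of $\tau$--measurable operators, and let $\mu_t(T)$ denote the singular numbers of
$T\in\Mb$. By a \emph{submodule} we mean a nonzero $\M$--bimodule
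$\Ic\subseteq\Mb$. For a decreasing (that is, nonincreasing) function
$h:(0,\infty)\to[0,\infty)$, we write $h\in\mu(\Ic)$ if $h\le\mu(X)$ on
$(0,\tau(1))$ for some $X\in\Ic$. The linear spans of the products $AB$ and of the
commutators $[A,B]$, with $A\in\Ic$ and $B\in\Jc$, are denoted $\Ic\Jc$ and
$[\Ic,\Jc]$.

Call $\Phi:(0,\infty)\to\Cpx$ a \emph{primitive} of $T\in\Mb$ if
\[
\Phi(s)-\Phi(r)=\tau\big(TE_{|T|}(\mu_s(T),\mu_r(T)]\big)\qquad(0<r<s<\infty)
\]
and, in type II$_1$, if also $\Phi(1)=0$. The main theorem of Dykema and Kalton
\cite[Theorems 4.6 and 4.7]{DK} amounts to the following: a normal $T\in\Ic\Jc$
lies in $[\Ic,\Jc]$ if and only if
\begin{equation}\label{eq:DK}
|\Phi(s)|\le s\,h(s)\qquad(s>0)
\end{equation}
for some primitive $\Phi$ and some $h\in\mu(\Ic\Jc)$. Their proof uses fourteen
commutators for a normal operator (twelve in type II$_1$), and hence twice as many
for a general one. Our purpose is to find how many are really needed.

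We first show that \emph{two commutators always suffice}, for all submodules and
without normality (Theorem~\ref{thm:two}). The main result decides when one
suffices. Call $T$ \emph{exceptional} if $T=\lambda1+K$ with $\lambda\ne0$, where
$K=0$ in type II$_1$ and $\lim_{t\to\infty}\mu_t(K)=0$ in type II$_\infty$. Suppose
that $\Ic\Jc$ is \emph{moderate} (Definition~\ref{def:mod}), as it is whenever
$\Ic$ and $\Jc$ come from rearrangement invariant quasi--Banach function spaces.
Theorem~\ref{thm:one} states that \emph{$T\in\Ic\Jc$ equals $[A,B]$ for some
$A\in\Ic$ and $B\in\Jc$ if and only if $T$ is not exceptional and}
\begin{equation}\label{eq:main}
|\Phi(s)|\le ns\,h(n^2s)+2^ns\,\mu_s(T)\qquad(s>0,\ n\in\Nats)
\end{equation}
\emph{for some primitive $\Phi$ and some $h\in\mu(\Ic\Jc)$}. The condition of
Dykema and Kalton is the case $n=1$. Some hypothesis on the modules is needed,
since by Thom and Wang \cite{TW} the identity of a II$_1$ factor is a commutator in
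$\Mb$. We do not characterize single commutators when $\Ic\Jc$ is not moderate.

For $\Ic=\Lc_p$ and $\Jc=\Lc_q$ with $1/r=1/p+1/q$, condition \eqref{eq:main}
becomes the convergence of one explicit integral (Corollary~\ref{cor:Lp}). Every
nonexceptional element of $[\Lc_p,\Lc_q]$ is a single commutator precisely when
$r<1$ or $r>2$. In particular the number two cannot be lowered.

In a II$_1$ factor, Marcoux \cite{Ma} wrote each bounded element of trace zero as
a sum of two commutators, and Wen, Fang and Yao \cite{WFY} as one. A uniform norm
bound for one commutator was obtained for matrices by Shen, Wang and Zhi
\cite{SWZ}, and for II$_1$ factors by Wang \cite{W}. We rely on these two recent
preprints. Given them, Theorem~\ref{thm:two} is a short argument, and most of the
work lies in Theorem~\ref{thm:one}.

The closest earlier results on single commutators with prescribed factors concern
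$B(\Hc)$. Anderson \cite{A} wrote a rank one projection as a commutator of compact
operators. L.\,G.~Brown \cite{B94} showed that a finite rank commutator of
operators in Schatten classes has trace zero when $r\le2$; see also
\cite[\S7]{DFWW}. Recently Liu \cite{L} proved that every compact operator is a
commutator of compact operators, and Liu and Yang \cite{LY} proved that for $r>2$
every operator of Schatten class $r$ is a commutator with factors of classes $p$
and $q$. Our two theorems hold in $B(\Hc)$ as well. There the first improves the
number of commutators obtained in \cite{DFWW}. The second contains the four
theorems just stated, though not the norm estimates in \cite{L,LY}. For
$\Ic=\Jc=\M$ infinite, it reduces to the theorems of Brown and Pearcy \cite{BP} and
Halpern \cite{H} for semifinite factors.

The necessity of \eqref{eq:main} rests on subharmonicity of the determinant, in
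the spirit of \cite{K} and \cite[\S6]{DK}. For sufficiency we follow a plan that
goes back to \cite{BP} and is used in \cite{L,LY}: a similarity places a known
commutator in one corner of $T$, traces are adjusted in the other corner, and
Sylvester equations supply the rest. The known commutator here is new. It is built
from the zeros of the Taylor polynomials of $e^z$, and it exploits exponentially
small singular values of $T$ to beat the rate of decay in Anderson's construction.

Notation is fixed in \S\ref{sec:prelim}, and sums of two commutators are treated
in \S\ref{sec:two}. We prove the necessity of \eqref{eq:main} in \S\ref{sec:nec},
construct the model commutator in \S\ref{sec:model}, and prove the main theorem in
\S\ref{sec:one}. Examples follow in \S\ref{sec:ex} and the type I case in
\S\ref{sec:I}.

\section{Preliminaries on singular numbers and primitives}\label{sec:prelim}

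We use the standard properties of singular numbers from \cite{FK}. If
$h\in\mu(\Ic)$ and $\mu_t(X)\le Ch(t/C)$ for all $t$, then $X\in\Ic$. Also,
$h\in\mu(\Ic\Jc)$ if and only if $h\le fg$ for some $f\in\mu(\Ic)$ and
$g\in\mu(\Jc)$; see \cite[\S\S1--3]{DK}. The letter $C$ denotes constants that may
change from line to line but do not depend on running indices or variables.

Write $\rp(T)$ for the range projection of $T$, $\rk T=\tau(\rp(T))$ for its rank,
and $p^\perp=1-p$. The projection $\Pi_s(T)=E_{|T|}(\mu_s(T),\infty)$ has trace at
most $s$, and $\|T\Pi_s(T)^\perp\|\le\mu_s(T)$. In type II$_\infty$ let
$\Kc=\{T\in\Mb:\mu_t(T)\to0\}$. This is an ideal of $\Mb$, and
$\Mb/\Kc=\M/(\M\cap\Kc)$ is a simple unital C$^*$--algebra. In type II$_1$ let
$\Kc=0$.

A \emph{cutoff} of $T$ is an operator $T'\in\Mb$ of finite rank with $T-T'$
bounded. A primitive of $T$ is the same thing as a function $T'\mapsto\Phi[T']$ on
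cutoffs such that $\Phi[T']-\Phi[T'']=\tau(T'-T'')$, with $\Phi[T]=0$ in type
II$_1$. The correspondence is $\Phi(s)=\Phi[T\Pi_s(T)]$. Clearly
\begin{align}
|\Phi[T']-\Phi[T'']|&\le(\rk T'+\rk T'')(\|T-T'\|+\|T-T''\|),\label{eq:cut}\\
|\Phi[TP]-\Phi(s)|&\le\tau(P)\mu_s(T)
\quad\text{for finite projections }P\ge\Pi_s(T).\label{eq:cutP}
\end{align}

\begin{defi}\label{def:mod}
A decreasing function $h:(0,\infty)\to(0,\infty)$ is \emph{moderate} if
$t^\gamma h(t)$ is nondecreasing for some $\gamma\ge1$. A submodule $\Ic$ is
\emph{moderate} if each function in $\mu(\Ic)$ is dominated by a moderate function
in $\mu(\Ic)$.
\end{defi}

Products of moderate submodules are moderate. So is the submodule given by a
rearrangement invariant quasi--Banach function space. Indeed, dilation is bounded
on such a space, so for large $\gamma$ the space contains, along with $h$, the
moderate majorant
\[
\sup_{0<v\le1}v^\gamma h(vt)\le\sum_{k\ge0}2^{-k\gamma}h(2^{-k-1}t).
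\]

\begin{lemma}\label{lem:factor}
A moderate $h\in\mu(\Ic\Jc)$ equals $fg$ for some moderate $f\in\mu(\Ic)$ and
$g\in\mu(\Jc)$.
\end{lemma}
\begin{proof}
Let $h\le f_0g_0$ with $f_0\in\mu(\Ic)$ and $g_0\in\mu(\Jc)$. Put
\[
f(t)=\inf_{u>0}f_0(u)\max\Big(1,\frac{h(t)}{h(u)}\Big),\qquad
g(t)=\frac{h(t)}{f(t)}=\sup_{u>0}\frac{h(\max(t,u))}{f_0(u)}.
\]
Both are decreasing, $f\le f_0$ and $g\le g_0$. Moreover $t^\gamma f=t^\gamma h/g$
is nondecreasing, and likewise $t^\gamma g$.
\end{proof}

A \emph{scale} in a projection $p$ is a family $(p_i)_{i\in\Ints}$ of orthogonal
projections with sum $p$ such that each $P_i=\sum_{j\le i}p_j$ is finite. An
operator $Z$ has \emph{width} $b$ if $p_iZp_j=0$ for $|i-j|>b$, and is
\emph{tridiagonal} if it has width $1$. A vector is \emph{finite} if it lies in the
span of finitely many $p_i\Hc$. If $Z^*Z$ is tridiagonal and each $Zp_i$ is
bounded, then separating even and odd indices gives
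\begin{equation}\label{eq:orth}
\|Z\xi\|^2\le2\sum_i\|Zp_i\xi\|^2\qquad(\xi\text{ finite}).
\end{equation}

Suppose $Z_i\in\M p_i$ satisfy $\|\sum Z_i\xi\|^2\le\sum z_i^2\|p_i\xi\|^2$ for
finite $\xi$, where $(z_i)$ is decreasing. Then $Z=\sum Z_i$ defines an element of
$\Mb$, the sum converging strongly for $i>0$ and in measure for $i\le0$, and
$\mu_{\tau(P_i)}(Z)\le z_i$. This is how we construct and estimate operators below,
in particular block matrices of finite width. Identities between such operators
may be checked block by block.

The next lemma is a version of the usual block tridiagonal form; compare
\cite{LPPW}.

\begin{lemma}\label{lem:scale}
Let $\Sc=\Sc^*\subseteq p\Mb p$ have at most four elements. Let $u_i=u_0L^i$ with
$u_0>0$ and $L\ge16$, and let $G_i\le p$ be projections with $\tau(G_i)\le au_i$.
There is a scale in $p$ that makes every element of $\Sc$ tridiagonal, with
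\[
G_i\le P_i,\qquad\min(u_i,\tau(p))\le\tau(P_i)\le2(a+1)u_i.
\]
\end{lemma}
\begin{proof}
Take projections $E_i$ increasing to $p$ with $\tau(E_i)=\min(u_i,\tau(p))$. Let
$P_i$ be the supremum of $\rp(w(G_{i-m}\vee E_{i-m}))$ over all $m\ge0$ and all
words $w$ of length $m$ in $\Sc\cup\{p\}$. Then
$\tau(P_i)\le(a+1)u_i\sum_m(5/L)^m$, the $P_i$ increase to $p$, and
$SP_i=P_{i+1}SP_i$ for $S\in\Sc$.
\end{proof}

\section{Sums of two commutators}\label{sec:two}

We use the following theorem of Wang \cite[Theorem 1.1]{W}, whose matrix case is
due to Shen, Wang and Zhi \cite{SWZ}.

\begin{thm}\label{thm:W}
There is a universal constant $K_0\ge1$ such that every element $S$ of trace zero
in a finite factor equals $[a,b]$ for some $a,b$ in that factor with
$\|a\|\|b\|\le K_0\|S\|$.
\end{thm}

The first lemma is a form of \cite[Lemma 4.1]{DK}. For $A\in\Mb$ write
$A^{(s)}=A\Pi_s(A)^\perp$.

\begin{lemma}\label{lem:nec}
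If $T=\sum_{k=1}^N[A_k,B_k]$ in $\Mb$, then $T$ has a primitive $\Phi$ such that,
for each $s>0$, the operator
\[
F=\sum_k[A_k^{(s)},B_k^{(s)}]-T^{(s)}
\]
satisfies $\tau(F)=\Phi(s)$, $\rk F\le(4N+1)s$ and
$\|F\|\le\mu_s(T)+2\sum_k\mu_s(A_k)\mu_s(B_k)$.
\end{lemma}
\begin{proof}
The operator $T_s=T-\sum[A_k^{(s)},B_k^{(s)}]$ is a cutoff of rank at most $4Ns$.
The difference $T_s-T_r$ is a sum of commutators of bounded operators, each with a
factor of finite rank, so it has trace zero. In type II$_1$ we have $T_1=T$. Hence
there is a primitive with $\Phi[T_s]=0$ for all $s$. Now $F=T\Pi_s(T)-T_s$.
\end{proof}

\begin{lemma}\label{lem:band}
Let $(f_i)$ and $(g_i)$ be decreasing nonnegative sequences. Suppose $S$ has width
$2$ for a scale $(p_i)$, with $\tau(p_iSp_i)=0$ and $\|p_iSp_j\|\le f_kg_k$, where
$k=\min(i,j)$. Then $S=[A,B]$, where $A$ has width $2$ and
$\|p_iAp_j\|\le K_0f_k$, and where $B=\sum B_i$ with $B_i\in p_i\M p_i$ and
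$\|B_i\|\le4g_i$. If $g_i>0$, then $\|B_i^{-1}\|\le1/g_i$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:W}, $p_iSp_i=[A_{ii},b_i]$ with $\|A_{ii}\|\le K_0f_i$ and
$\|b_i\|\le g_i$. Put $B_i=3\omega^ig_ip_i+b_i$, where $\omega$ is a primitive cube
root of unity. If $0<|i-j|\le2$, then $|3\omega^jg_j-3\omega^ig_i|\ge3g_k$, while
$\|b_i\|+\|b_j\|\le2g_k$. A Neumann series therefore solves
$A_{ij}B_j-B_iA_{ij}=p_iSp_j$ with $\|A_{ij}\|\le f_k$; if $g_k=0$, take
$A_{ij}=0$. Let $A=(A_{ij})$.
\end{proof}

\begin{thm}\label{thm:two}
Let $\Ic$ and $\Jc$ be any submodules and let $T\in\Ic\Jc$. The following are
equivalent:
\begin{enumerate}
\item[(a)] $T\in[\Ic,\Jc]$;
\item[(b)] \eqref{eq:DK} holds for some primitive $\Phi$ and some
$h\in\mu(\Ic\Jc)$;
\item[(c)] $T=[A_1,B_1]+[A_2,B_2]$ with $A_1,A_2\in\Ic$ and $B_1,B_2\in\Jc$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:nec}, only (b)$\implies$(c) needs proof. We may assume
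$\mu(T)\le h=fg$ with $f\in\mu(\Ic)$ and $g\in\mu(\Jc)$. Apply
Lemma~\ref{lem:scale} with $p=1$, $\Sc=\{T,T^*\}$, $u_i=16^i$ and
$G_i=\Pi_{u_i}(T)$. Then $\tau(P_i)\le4u_i$, and $\tau(p_i)\ge u_i/2$ if
$u_i\le\tau(1)$. By \eqref{eq:cutP}, the numbers $\phi_i=\Phi[TP_i]$ satisfy
$|\phi_i|\le5u_ih(u_i)$. They vanish if $u_i\ge\tau(1)$.

For $u_i<\tau(1)$ choose a partial isometry $v_i\in p_{i+1}\M p_i$ of rank $u_i/2$,
and a scalar $\alpha_i$ with $\alpha_ig(u_i)=2\phi_i/u_i$ and
$|\alpha_i|\le10f(u_i)$. Then $A_1=\sum\alpha_iv_i^*\in\Ic$,
$B_1=\sum g(u_i)v_i\in\Jc$ and
\[
[A_1,B_1]=\sum_i\frac{2\phi_i}{u_i}(v_i^*v_i-v_iv_i^*).
\]
The $i$th diagonal block of this operator has trace
$\phi_i-\phi_{i-1}=\tau(p_iTp_i)$. So Lemma~\ref{lem:band} applies to
$T-[A_1,B_1]$, with $f_i=Cf(u_{i-1})$ and $g_i=g(u_{i-1})$.
\end{proof}

\section{A necessary condition for single commutators}\label{sec:nec}

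In the next two statements $\Nc$ is a von Neumann algebra with a finite faithful
normal trace $\tau$, not necessarily normalized. For $Y\in\Nc$ and $\lambda\ge0$ put
\[
\ell(Y)=\tau(\log(1+|Y|)),\qquad
\beta_\lambda(Y)=\int_0^\infty(\log\mu_u(Y)-\lambda)_+\,du.
\]
The inequalities of Rotfel'd and of Weyl and Horn \cite[Theorems 4.7 and 4.2]{FK}
give
\begin{equation}\label{eq:sub}
\ell(Y+Y')\le\ell(Y)+\ell(Y'),\qquad
\beta_{\lambda+\lambda'}(YY')\le\beta_\lambda(Y)+\beta_{\lambda'}(Y').
\end{equation}
The Fuglede--Kadison determinant $\Delta(Y)=\exp\tau(\log|Y|)$ is multiplicative,
and $z\mapsto\log\Delta(1-zY)$ is subharmonic \cite{B86}.

\begin{lemma}\label{lem:det}
Suppose $F+E$ and $F'+E'$ are similar in $\Nc$, and $\|E\|,\|E'\|\le b$ with
$b\ge1$. Then $|\tau(E)-\tau(E')|\le8b(\ell(F)+\ell(F'))$.
\end{lemma}
\begin{proof}
For $|z|\le\rho=1/(2b)$ we have
\[
\log\Delta(1-z(F+E))=\operatorname{Re}\tau(\log(1-zE))+u(z),
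\]
where $u(z)=\log\Delta(1-z(1-zE)^{-1}F)\le\ell(F)$. The function $u$ is subharmonic
and $u(0)=0$, so the mean of $|u|$ over $|z|=\rho$ is at most $2\ell(F)$. Hence
\[
\Big|\rho\,\tau(E)+\frac1\pi\int_0^{2\pi}
\log\Delta(1-\rho e^{i\theta}(F+E))\,e^{-i\theta}\,d\theta\Big|\le4\ell(F).
\]
The integral is the same for $F'+E'$.
\end{proof}

\begin{prop}\label{prop:key}
For each $\gamma\ge1$ there are constants $K$ and $C$ with the following property.
Let $t>0$, let $n$ be a power of $2$, and let $A,B\in\Nc$ satisfy
$\mu_u(A),\mu_u(B)\le\max(1,t/u)^\gamma$ for all $u>0$. If $[A,B]=F+E$ with
\[
\rk F\le5t/n^2,\qquad\|F\|\le3n^{2\gamma},\qquad\|E\|\le e^{-Kn},
\]
then $|\tau(F)|\le Ct/n$.
\end{prop}
\begin{proof}
Regard $\Nc$ as the upper left corner of $M_2(\Nc)$, extend the trace, and put
\[
S=\begin{pmatrix}B&-1\\1&0\end{pmatrix},\qquad
S^{-1}=\begin{pmatrix}0&1\\-1&B\end{pmatrix},\qquad X=(A\oplus A)S.
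\]
Then $SXS^{-1}=X-F-E$. We will conjugate $n$ times by $S$, truncating along the
way to keep the conjugating operator of norm at most $e^{Cn}$.

We have $\mu_u(S^{\pm1})\le2\max(1,t/u)^\gamma$ and
$\mu_u(X)\le C\max(1,t/u)^{2\gamma}$. So for $k\ge1$, $\lambda_k=1+2\gamma k$ and
projections $q$ with $\tau(q)\le\gamma4^{-k}t$,
\begin{equation}\label{eq:tails}
\beta_{\lambda_k}(S^{\pm1})\le\gamma4^{-k}t,\qquad
\ell(Xq),\,\ell(qX)\le Ck4^{-k}t.
\end{equation}
Say that $j\in\{1,\dots,n-1\}$ has \emph{level} $k$ if it is an odd multiple of
$2^{-k}n$. At most $2^k$ indices have level $k$. Let $\kappa_0=0$ and
$\kappa_k=\kappa_{k-1}+2^{-k}n(\lambda_k+1)$, so that $\kappa_k\le Cn$.

Starting from $W_0=1$, let $V_j=W_{j-1}S$ have polar decomposition $Uv$. If $j$ has
level $k$, put
\[
W_j=Uw,\qquad w=\min(e^{\kappa_k},\max(e^{-\kappa_k},v)).
\]
Finally put $W_n=V_n$.

Fix $j$ of level $k$, and let $q_+$ and $q_-$ be the spectral projections of $v$
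for $(e^{\kappa_k},\infty)$ and $(0,e^{-\kappa_k})$. Put $d=2^{-k}n$. The index
$j-d$ is zero or has level less than $k$, so
$\beta_{\kappa_{k-1}}(W_{j-d}^{\pm1})=0$. Truncation does not increase
$\beta_\lambda$ of an operator or of its inverse. Thus \eqref{eq:sub} and
\eqref{eq:tails} give
\[
d\,\tau(q_\pm)\le\beta_{\kappa_{k-1}+d\lambda_k}(V_j^{\pm1})\le d\,\gamma4^{-k}t.
\]
Next,
\[
wXw^{-1}=(q_-^\perp wv^{-1})\,vXv^{-1}\,(vw^{-1}q_+^\perp)
+q_-X(e^{-\kappa_k}w^{-1})+(e^{-\kappa_k}q_-^\perp w)Xq_+,
\]
and the four factors in parentheses are contractions. Therefore
\begin{equation}\label{eq:trunc}
W_jXW_j^{-1}=D\,V_jXV_j^{-1}D'+Y,\qquad\ell(Y)\le Ck4^{-k}t,
\end{equation}
where $D,D'$ are contractions and $1-D$, $1-D'$ have rank at most
$2\gamma4^{-k}t$.

Put $E_0=X\Pi_t(X)^\perp$ and
\[
E_j=E_0-\sum_{i<j}W_iEW_i^{-1},\qquad F_j=W_jXW_j^{-1}-E_j.
\]
Then $\ell(F_0)\le Ct$, and $\|E_j\|\le C$ if $K$ is large enough. Also
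$\ell(W_iFW_i^{-1})\le Cn\rk F\le Ct/n$ for $i<n$. We have
\[
V_jXV_j^{-1}=F_{j-1}-W_{j-1}FW_{j-1}^{-1}+E_j,
\]
so for $j$ of level $k$, \eqref{eq:trunc} gives
\[
F_j=D(F_{j-1}-W_{j-1}FW_{j-1}^{-1})D'+(DE_jD'-E_j)+Y.
\]
The middle term has norm at most $C$ and rank at most $C4^{-k}t$. Hence
$\ell(F_j)\le\ell(F_{j-1})+Ct/n+Ck4^{-k}t$, the last term being absent for $j=n$.
Summing gives $\ell(F_n)\le Ct$. By Lemma~\ref{lem:det},
\[
n|\tau(F)|=n|\tau(E)|=|\tau(E_n)-\tau(E_0)|\le Ct.\qedhere
\]
\end{proof}

The particular constants in \eqref{eq:main} are immaterial.

\begin{lemma}\label{lem:const}
Let $h\ge\mu(T)$ be moderate. Suppose
\[
|\Phi(s)|\le C_0\big(ns\,h(n^2s)+2^{C_0n}s\,\mu_s(T)\big)
\qquad(s>0,\ n=1,2,4,\dots).
\]
Then \eqref{eq:main} holds with a multiple of $h$.
\end{lemma}
\begin{proof}
The case $n=1$ gives $|\Phi(s)|\le Csh(s)\le Cn^{2\gamma}sh(n^2s)$, which settles
any bounded range of $n$. For large $n$, apply the hypothesis to the power of $2$
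in $(n/(4C_0),n/(2C_0)]$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $T=[A,B]$ in $\Mb$, and let $h$ be a moderate function dominating $\mu(T)$ and
$\mu(A)\mu(B)$. Then $T$ is not exceptional, and some primitive of $T$ satisfies
\eqref{eq:main} with a multiple of $h$.
\end{prop}
\begin{proof}
We may assume $T\ne0$. In type II$_\infty$, the first assertion is the
Wintner--Wielandt theorem in $\Mb/\Kc$. In type II$_1$, both $\mu_t(A)$ and
$\mu_t(B)$ are $O(t^{-\gamma})$, so $\log(1+|A|)$ and $\log(1+|B|)$ are integrable.
Such operators cannot satisfy $[A,B]=1$, by \cite[Corollary 5.3]{N}.

Take $\Phi$ and $F$ from Lemma~\ref{lem:nec}. Then $\rk F\le5s$, $\|F\|\le3h(s)$
and $|\Phi(s)|\le15sh(s)$. Let $n$ be a power of $2$ and $t=n^2s$. Put
\[
a=\sup_{u\le t}(u/t)^\gamma\mu_u(A),\qquad b=\sup_{v\le t}(v/t)^\gamma\mu_v(B).
\]
Since $\mu_u(A)\mu_v(B)\le h(\min(u,v))$, we have $ab\le h(t)$. Increase $b$ so
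that $ab=h(t)$.

In type II$_1$ put $Q=1$ and $h_\infty=0$. In type II$_\infty$ put
$h_\infty=\lim_{u\to\infty}h(u)$, and let $Q$ be a finite projection dominating
$\rp(F)$, $\rp(F^*)$, and $\Pi_u$ of $A^{(s)}$, $B^{(s)}$ and their adjoints. Then
\[
[QA^{(s)}Q,QB^{(s)}Q]=F+E,
\]
where $\|E\|\le\mu_s(T)$ in type II$_1$ and $\|E\|\le\mu_s(T)+2h(u)$ in type
II$_\infty$.

If $\mu_s(T)+2h_\infty<e^{-Kn}h(t)$, take $u$ large and apply
Proposition~\ref{prop:key} in $Q\M Q$, after dividing the factors by $a$ and $b$.
This gives $|\Phi(s)|\le Cnsh(t)$. Otherwise use
$|\Phi(s)|\le15n^{2\gamma}sh(t)$. In both cases
\[
|\Phi(s)|\le Cns\,h(n^2s)+2^{Cn}s(\mu_s(T)+h_\infty).
\]
If $h_\infty>0$, fix $s_0$ with $\mu_{s_0}(T)>0$. For $s\le s_0$ we have
$h_\infty\le C\mu_s(T)$, and for $s\ge s_0$ we have
$|\Phi(s)|\le15sh(s_0)\le Csh(n^2s)$. So Lemma~\ref{lem:const} applies in every
case.
\end{proof}

\section{A model commutator}\label{sec:model}

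Given $T$ satisfying \eqref{eq:main}, we construct a commutator that is no larger
than $T$ and has nearly the same primitive.

\begin{lemma}\label{lem:roots}
For $c\in\Cpx$ and $n\in\Nats$ there are $\lambda_1,\dots,\lambda_n$ with
$|\lambda_j|\le8|c|/n$, $\sum\lambda_j=c$ and $\sum\lambda_j^m=0$ for
$2\le m\le n$.
\end{lemma}
\begin{proof}
Define them by $\prod(1-\lambda_jz)=\sum_{k\le n}(-cz)^k/k!$. Taking logarithms
gives the power sums. For $|w|\le n/8$, the $n$th Taylor polynomial of $e^w$
differs from $e^w$ by at most $e^{n/8}(e/8)^{n+1}<e^{-n/8}$, so it does not vanish.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $n\in\Nats$, $\epsilon=\pm1$, and let $X\in M_d(\Cpx)$ be lower bidiagonal,
with $d\le C_0n$. Suppose that its diagonal entries have modulus at most $1/4$,
that its subdiagonal entries lie in $[1,C_0]$ apart from at most $C_0$ zeros, and
that
\[
\delta=\sum_{m\ge1}\frac{2^m}m|\Tr X^m|\le1.
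\]
Then there are Hilbert spaces $H_0=\Cpx^d,H_1,\dots,H_{3n+d}$ of dimension at most
$d$, and operators $a,b$ of norm at most $C$ on their direct sum, such that:
\begin{enumerate}
\item[(i)] $bH_k\subseteq H_{k+\epsilon}$ and $aH_k\subseteq H_{k-\epsilon}$;
\item[(ii)] for $0\le k<3n$, the block of $b$ between $H_k$ and $H_{k+1}$ has a
contractive inverse;
\item[(iii)] $[a,b]=\epsilon X+R$, where $X$ acts on $H_0$, and $R$ acts on
$H_n\oplus H_{2n}$ with rank at most $C$ and $\|R\|\le C(\delta+64^{-n})$.
\end{enumerate}
Here $C$ depends only on $C_0$, and spaces with other indices are zero.
\end{lemma}
\begin{proof}
Reversing the basis and transposing reduces us to $\epsilon=1$. Let $Y$ be obtained
from $X$ by replacing the subdiagonal zeros by ones. Denote its diagonal entries by
$\lambda_j$ and its subdiagonal entries by $w_j$, and put
$\pi_j(x)=\prod_{i\le j}(x-\lambda_i)$.

Let $Z$ be the matrix of multiplication by $x$ on $\Cpx[x]/(x^d)$ in the basis
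$\pi_{j-1}/(w_1\cdots w_{j-1})$, $1\le j\le d$. Then $Z^d=0$. The matrix $Z-Y$
vanishes outside its last column, whose entries are $c_j/(w_j\cdots w_{d-1})$,
where $\pi_d-x^d=\sum c_j\pi_{j-1}$. Now
\[
c_j=\frac1{2\pi i}\oint_{|x|=1/2}\Big(1-\frac{x^d}{\pi_d}\Big)\frac{\pi_d}{\pi_j}\,dx,
\qquad\frac{x^d}{\pi_d}=\exp\sum_{m\ge1}\frac{\Tr X^m}{mx^m}.
\]
So $|c_j|\le(e^\delta-1)(3/4)^{d-j}$, and $\|Z-Y\|\le C\delta$.

The subdiagonal zeros divide $X$ into blocks. Let $G$ be the diagonal matrix equal
to $64^l$ on the $l$th block. Then $Y_m=G^{-m}YG^m$ is $X$ with those zeros
replaced by $64^{-m}$. Let $H_k=\Cpx^d$ for $k\le3n$, and let $H_k$ be the range of
$Z^{k-3n}$ for $k\ge3n$. Define $b_k:H_k\to H_{k+1}$ and $a_k:H_{k+1}\to H_k$ by
\[
(a_k,b_k)=\begin{cases}
(X,1)&0\le k<n,\\
(Y_{2n-k}G^{-1},G)&n\le k<2n,\\
(Z,1)&2n\le k<3n,\\
(\text{inclusion},Z|_{H_k})&3n\le k.
\end{cases}
\]
Put $a=\sum a_k$ and $b=\sum b_k$. On $H_k$ their commutator is
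$a_kb_k-b_{k-1}a_{k-1}$. This equals $X$ for $k=0$, $Y_n-X$ for $k=n$, $Z-Y$ for
$k=2n$, and zero otherwise.
\end{proof}

We call such a system a \emph{chain}, with \emph{base} $H_0$.

\begin{prop}\label{prop:model}
Let $f,g$ be moderate and $h=fg$. Let $T\ne0$ satisfy $\mu(T)\le h$ and
\eqref{eq:main}, and let $\Lambda\ge1$. Then there are a projection $e\in\M$, a
scale $(e_i)$ in $e$ with $\tau(e_i)\le C4^i$, and $A_1,B_1\in e\Mb e$ such that,
with $R=[A_1,B_1]$:
\begin{enumerate}
\item[(a)] $\mu(A_1)\le Cf$;
\item[(b)] for all $m\ge1$, $B_1^m$ is tridiagonal and
$\|B_1^me_i\|\le(Cg(4^i))^m$;
\item[(c)] $\mu_t(R)\le C\mu_{\Lambda t}(T)$ for all $t$, and $\tau(e)\le1/\Lambda$
in type II$_1$;
\item[(d)] $R$ has a primitive $\Psi$ with
$|\Psi(u)-\Phi(u)|\le Cu\,\mu_{u/C}(T)$ for all $u$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $f_i,g_i,h_i$ for the values of $f,g,h$ at $4^i$. Until the last step we
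build the operators in the II$_\infty$ factor $\M\otimes B(\ell^2)$.

\emph{Step 1: parameters.} For $i\in\Ints$, let $n_i$ be the least
$n\in\{1,2,4,\dots\}$ with
\begin{equation}\label{eq:ni}
\mu_{4^i/n^2}(T)\ge2^{-n}h_i.
\end{equation}
Put $s_i=4^i/n_i^2$, a power of $4$, and $\phi_i=\Phi(4s_i)$. If $n$ satisfies
\eqref{eq:ni} for $i-1$, then $2n$ does for $i$. If $n$ satisfies it for $i$, then
any $n'\ge n+2\gamma$ does for $i-1$. Hence
\[
n_i/2\le n_{i-1}\le Cn_i,\qquad s_{i-1}\le s_i\le Cs_{i-1}.
\]
As $i\to-\infty$ we have $s_i\to0$. As $i\to\infty$, the $s_i$ eventually reach or
pass every power $s$ of $4$ with $\mu_s(T)>0$. So either $s_i\to\infty$, or $s_i$
has a last value $s_*$ and $\mu_{4s_*}(T)=0$. In type II$_1$ the latter holds, and
$\phi_i=0$ for large $i$.

If $n_i\ge2$, minimality gives $\mu_{4s_i}(T)<2^{-n_i/2}h_i$, and we apply
\eqref{eq:main} with $s=4s_i$ and $n=n_i/2$. If $n_i=1$, then
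$\mu_{4s_i}(T)\le h_i$, and we apply it with $n=1$. Together with \eqref{eq:cutP},
this gives
\begin{equation}\label{eq:phi}
|\phi_i|\le12n_is_ih_i,\qquad
|\phi_i-\phi_{i-1}|\le4s_i\mu_{4s_{i-1}}(T)\le Cs_ih_i.
\end{equation}

\emph{Step 2: joining chains.} Let $M$ be a large constant. Let $J_i$ be the lower
bidiagonal matrix of size $n_i$ with ones on the subdiagonal, and with diagonal
given by Lemma~\ref{lem:roots} for $c=(-1)^{i+1}\phi_i/(Mh_is_i)$. If $\phi_i=0$,
let $J_i$ be the empty matrix instead. Put
\[
X_i=\frac{h_{i-1}}{h_i}J_{i-1}\oplus J_i\oplus\dots\oplus J_i,
\]
with $s_i/s_{i-1}$ copies of $J_i$. By \eqref{eq:phi}, the diagonal entries of
$X_i$ and the number
\[
\Tr X_i=(-1)^{i+1}\frac{\phi_i-\phi_{i-1}}{Mh_is_{i-1}}
\]
have modulus at most $C/M$, with $C$ independent of $M$. Moreover $\Tr X_i^m=0$ for
$2\le m\le n_i/2$, and $|\Tr X_i^m|\le Cn_i(C/M)^m$ for all $m$. We can therefore
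fix $M$ so that Lemma~\ref{lem:chain} applies to every $X_i$, with $n=n_i$,
$\epsilon=(-1)^i$, a common $C_0$, and $\delta\le2|\Tr X_i|+64^{-n_i}\le1$.

Represent the $J_i$ on mutually orthogonal projections $k_i$, using matrix units
of rank $s_i$. Represent the $i$th chain using matrix units of rank $s_{i-1}$, so
that its base is $k_{i-1}+k_i$ and $X_i$ becomes $(h_{i-1}/h_i)J_{i-1}+J_i$. Its
other spaces occupy a new projection $k_i'$, orthogonal to all the rest. Put
$e_i=k_i+k_i'$ and $e=\sum e_i$. Then $\tau(e_i)\le Cn_i^2s_i=C4^i$. With $a_i,b_i$
now denoting the two operators of the $i$th chain, put
\[
A_0=\sum_iMf_ia_i,\qquad B_1=\sum_ig_ib_i.
\]

Distinct chains of the same parity have orthogonal supports. Chains of opposite
parity meet only in their bases, and Lemma~\ref{lem:chain}(i) shows that
$a_ib_j=b_ja_i=0$ for these too. The terms $(-1)^iM(h_{i-1}J_{i-1}+h_iJ_i)$ cancel
in pairs. Hence $[A_0,B_1]=\sum R_i$, where $R_i$ acts on the spaces $H_{n_i}$ and
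$H_{2n_i}$ of the $i$th chain, and
\begin{equation}\label{eq:Ri}
\begin{gathered}
\rk R_i\le Cs_i,\qquad\tau(R_i)=\phi_i-\phi_{i-1},\\
\|R_i\|\le C\big(|\phi_i-\phi_{i-1}|/s_i+64^{-n_i}h_i\big).
\end{gathered}
\end{equation}

Under powers of $B_1$, a vector descends an odd chain to its base, climbs the two
adjacent even chains, and is then annihilated. This proves (b). It also shows that
$B_1^{m_i}e_i=e_iB_1^{m_i}=0$ for some $m_i\le Cn_i$. Clearly $\mu(A_0)\le Cf$.

\emph{Step 3: reducing the rank.} The sequence $(s_i)$ may take a value $s$ many
times, and then $\sum R_i$ has too large a rank. We correct this by adding
off--diagonal terms. The set $I_s=\{i:s_i=s_{i-1}=s\}$ is an interval, on which
$n_i=2^i/\sqrt s$ and $\phi_i=\phi_{i-1}$. For $i\in I_s$, use the polar
decomposition to factor $R_i=U_iV_i$ through a fixed projection of trace $Cs$, with
\[
\rp(U_i)=\rp(R_i),\qquad\rp(V_i^*)=\rp(R_i^*),\qquad
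\|U_i\|,\|V_i\|\le C8^{-n_i}h_i^{1/2}.
\]

Divide $I_s$ into residue classes modulo a large integer $D$, and let $j<i$ lie in
one class. Then $m_j\le C2^{j-i}n_i<n_i$. By Lemma~\ref{lem:chain}(ii) there are
operators $U_{i,m}$, $0\le m<n_i$, with range in $k_i'$, such that
\[
U_{i,0}=U_i,\qquad B_1U_{i,m+1}=U_{i,m},\qquad\|U_{i,m}\|\le g_i^{-m}\|U_i\|.
\]
Likewise there are $V_{i,m}$ with $V_{i,0}=V_i$, $V_{i,m+1}B_1=V_{i,m}$ and the
corresponding bound. Put
\[
Y_{ij}=-\sum_{m<m_j}U_{i,m+1}V_jB_1^m+\sum_{m<m_j}B_1^mU_jV_{i,m+1}.
\]
By telescoping, $[Y_{ij},B_1]=U_iV_j+U_jV_i$. Since $g_j/g_i$ and $h_j/h_i$ are at
most $C^{i-j}$, we can fix $D$, independently of $s$, so that
\[
\|Y_{ij}\|\le C^{(i-j)m_j}8^{-n_i}f_i\le4^{-n_i}f_i.
\]
Also $\rk Y_{ij}\le Cn_is$. There are at most $n_i$ choices of $j$, so
$Y_i=\sum_jY_{ij}$ has rank at most $C4^i$ and norm at most $2^{-n_i}f_i$.

For fixed $s$ these norms are summable, and the $Y_i$ are supported on the $e_l$
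with $l$ at distance at most $1$ from $I_s$. Each $l$ occurs in this way for at
most three values of $s$. Consequently $\|\sum_{i\ge l}Y_i\|\le Cf_l$, while
$\sum_{i<l}Y_i$ converges in measure and has rank at most $C4^l$. So
$A_1=A_0+\sum Y_i$ satisfies (a).

Now $R=[A_1,B_1]$ is an orthogonal direct sum of operators $R(s)$, one for each
value $s$ of $(s_i)$. The operator $R(s)$ is the sum of $R_i$, for the first $i$
with $s_i=s$, and of the products $(\sum U_i)(\sum V_j)$ over the $D$ classes in
$I_s$. By \eqref{eq:ni}, $\|U_i\|$ and $\|V_i\|$ are at most
$C4^{-n_i}\mu_s(T)^{1/2}$. With \eqref{eq:phi} and \eqref{eq:Ri} we obtain
\begin{equation}\label{eq:Rs}
\begin{gathered}
\rk R(s)\le Cs,\qquad\|R(s)\|\le C\mu_{s/C}(T),\\
\tau(R(s))=\Phi(4s)-\Phi(4s^-),
\end{gathered}
\end{equation}
where $s^-$ is the preceding value. In particular $\mu_t(R)\le C\mu_{t/C}(T)$. In
type II$_1$ we also have $\tau(e)\le C$.

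\emph{Step 4: rescaling.} Steps 2 and 3 can be carried out, with the same
constants, for the trace $\tau/\kappa$, where $\kappa>0$. Do so, and divide $A_1$
by $\kappa$. In terms of $\tau$, the traces in \eqref{eq:Rs} are unchanged and
$\mu_t(R)\le C\kappa^{-1}\mu_{t/(C\kappa)}(T)$. In type II$_1$,
$\tau(e)\le C\kappa$. For small $\kappa$ we get (c), and we can move $e$ into $\M$.
The other estimates persist with new constants.

Finally, $R_{\le u}=\sum_{s\le u}R(s)$ is a cutoff of $R$ of rank at most $Cu$,
with $\|R-R_{\le u}\|\le C\mu_{u/C}(T)$. Let $s(u)$ be the largest $s_i\le u$. By
\eqref{eq:Rs}, $\Psi[R_{\le u}]=\Phi(4s(u))$ defines a primitive of $R$; in type
II$_1$ it has $\Psi[R]=\Phi(4s_*)=0$. Either $s(u)\ge u/C$, or else
$s(u)=s_*\le u/4$ and $\Phi(4s(u))=\Phi(u)$. So \eqref{eq:cut} and \eqref{eq:cutP}
give (d).
\end{proof}

\section{Characterization of single commutators}\label{sec:one}

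The following lemma finds room in $T$ for the model. For a qualitative version in
$B(\Hc)$, see \cite[\S3]{L}.

\begin{lemma}\label{lem:angle}
Suppose $T\ne0$ is not exceptional. There are $c\in(0,1)$ and projections $x_i$ of
trace $16^i/2$, for all $i\in\Ints$ with $16^i\le c\tau(1)$, such that $Tx_i$ is
bounded, the projections $z_i=x_i\vee\rp(Tx_i)$ are mutually orthogonal, and
\begin{equation}\label{eq:angle}
\|x^\perp T\xi\|\ge c\|T\xi\|,\qquad\|T\xi\|\ge c\mu_{2t}(T)\|\xi\|
\qquad(\xi\in x\Hc)
\end{equation}
holds for $x=x_i$ and $t=16^i$.
\end{lemma}
\begin{proof}
Note that \eqref{eq:angle} passes to subprojections. We first find, for each
$t\le c\tau(1)$, a projection $x$ of trace $t$ with $Tx$ bounded that satisfies
\eqref{eq:angle}. Put $m=\mu_{1/2}(T)$ in type II$_1$ and
$m=\lim_{u\to\infty}\mu_u(T)$ in type II$_\infty$. If $\mu_{2t}(T)=0$, take $x$ in
the kernel of $T$.

Suppose $\mu_{2t}(T)>20m$. Choose projections
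\[
p\le E_{|T|}[\mu_{2t}(T),\mu_t(T)],\qquad p'\le E_{|T|}[0,\mu_{2t}(T)/20]
\]
of trace $t$, with $p'$ orthogonal to $\rp(Tp)$. Let $v$ be a partial isometry from
$p$ to $p'$, and let $x$ project onto the vectors $\xi=\eta+2v\eta$,
$\eta\in p\Hc$. Then $\|T\xi-T\eta\|\le\|T\eta\|/10$ and
$\|xT\eta\|\le\|T\eta\|/\sqrt5$. These give \eqref{eq:angle} with $c=1/3$.

Suppose $0<\mu_{2t}(T)\le20m$. Then $m>0$, so $T\notin\Cpx1+\Kc$. The centre of
$\Mb/\Kc$ is trivial, so $q^\perp Tq\notin\Kc$ for some projection $q$. For small
$\epsilon>0$, the projection
\[
y=E_{|q^\perp Tq|}(\epsilon,\infty)\wedge E_{|T|}[0,1/\epsilon]
\]
is nonzero, and it is infinite in type II$_\infty$. On its range,
$\epsilon\|\xi\|\le\|y^\perp T\xi\|\le\|T\xi\|\le\|\xi\|/\epsilon$. So, for small
$c$, any $x\le y$ of trace $t$ will do.

Let $x_i'$ be the projection so found for $t=16^i$. The ranges of $x_j'$, $Tx_j'$,
$T^*x_j'$ and $T^*Tx_j'$ for $j<i$ have total trace at most $4\cdot16^i/15$. Choose
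$x_i\le x_i'$ orthogonal to all of them.
\end{proof}

\begin{thm}\label{thm:one}
Let $\Ic$ and $\Jc$ be submodules with $\Ic\Jc$ moderate, and let $T\in\Ic\Jc$.
Then $T=[A,B]$ for some $A\in\Ic$ and $B\in\Jc$ if and only if $T$ is not
exceptional and there are a primitive $\Phi$ of $T$ and $h\in\mu(\Ic\Jc)$ such that
\[
|\Phi(s)|\le ns\,h(n^2s)+2^ns\,\mu_s(T)\qquad(s>0,\ n\in\Nats).
\]
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:nec}. For sufficiency, by
Lemma~\ref{lem:factor} we may assume $T\ne0$ and $\mu(T)\le h=fg$, with
$f\in\mu(\Ic)$ and $g\in\mu(\Jc)$ moderate. Apply Lemma~\ref{lem:angle}, and then
Proposition~\ref{prop:model} with $\Lambda=2^{12}/c$. Note that $A_1\in\Ic$ and
$B_1\in\Jc$. It is enough to represent an operator similar to $T$ by an invertible
element of $\M$.

\emph{Step 1: placing the model in a corner.} Apply Lemma~\ref{lem:scale} in $e$
with $\Sc=\{R^*R\}$, $u_i=256^i/8$ and $G_i=\Pi_{u_i}(R)$. By (c), the resulting
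scale $(r_i)$ satisfies
\[
\tau(r_i)\le256^i/2,\qquad
\|Rr_i\|\le\mu_{u_{i-1}}(R)\le C\mu_{2\cdot256^i}(T),
\]
and $x_{2i}$ is defined whenever $r_i\ne0$. After moving the model by a partial
isometry, we may assume $r_i\le x_{2i}$.

For a vector $\xi$ that is finite for $(r_i)$, the orthogonality of the $z_{2i}$,
together with \eqref{eq:orth} and \eqref{eq:angle}, gives
\[
\|R\xi\|^2+\|T\xi\|^2\le C\sum_i\|Tr_i\xi\|^2\le C\|e^\perp T\xi\|^2.
\]
So $e^\perp T\xi\mapsto(R-eT)\xi$ extends to a bounded operator $Z$, which we take
to be zero on the orthogonal complement of these vectors. It commutes with $\M'$,
hence lies in $e\M e^\perp$. In particular $Z^2=0$. Relative to $e+e^\perp$ we get
\[
T'=(1+Z)T(1-Z)=\begin{pmatrix}R&U\\V^*&S\end{pmatrix}.
\]
For odd $i$ we have $Zz_i=0$ and $z_i\le e^\perp$, so $Sx_i=Tx_i$.

The cutoff $T_u=(1+Z)T\Pi_u(T)(1-Z)$ of $T'$ has rank at most $u$, and
$\|T'-T_u\|\le C\mu_u(T)$. Since $\tau(T_u-T_v)=\Phi(u)-\Phi(v)$, the formula
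\[
\Theta[e^\perp T_ue^\perp]=\Phi(u)-\Psi[eT_ue]
\]
defines a primitive of $S$. By \eqref{eq:cut} and (d), there is $C_1\ge1$ with
\begin{equation}\label{eq:Theta}
|\Theta(u)|\le C_1u\,\mu_{u/C_1}(T)\qquad(u>0).
\end{equation}

\emph{Step 2: the other corner.} Let $L$ be a power of $256$, and now put
$u_j=16L^j=16^{i(j)}$, so that $i(j)$ is odd. Put $\bar e_j=\sum_{4^i\le u_j}e_i$.
If $u_j\le c\tau(1)$, let $G_j$ be the supremum of
\[
z_{i(j)},\quad\Pi_{2C_1u_j}(S),\quad\Pi_{u_j}(U),\quad\Pi_{u_j}(V),\quad
\rp(U^*\bar e_j),\quad\rp(V^*\bar e_j).
\]
Otherwise let $G_j=e^\perp$. Lemma~\ref{lem:scale} with
$\Sc=\{S,S^*,U^*U,V^*V\}$ gives a scale $(p_j)$ in $e^\perp$ with
$\tau(P_j)\le C_2u_j$, where $C_2$ does not depend on $L$. Fix $L\ge8C_2$. By
\eqref{eq:cutP} and \eqref{eq:Theta}, the numbers $\theta_j=\Theta[SP_j]$ satisfy
\[
|\theta_j|\le Cu_j\mu_{2u_j}(T).
\]

If $u_j>c\tau(1)$, then $\theta_j=0$, and we put $w_j=0$. Otherwise choose
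$w_j\le x_{i(j)}$ of trace $u_j/4$, orthogonal to $P_{j-1}$ and
$\rp(S^*P_{j-1})$. Then $w_j$ and $\rp(Sw_j)$ lie under $p_j$. Let $v_j$ be the
partial isometry in the polar decomposition of $w_j^\perp Sw_j$. By
\eqref{eq:angle},
\[
\tau(v_j^*Sw_j)=\tau(|w_j^\perp Sw_j|)\ge c\,\tau(|Sw_j|)
\ge c^2\tau(w_j)\mu_{2u_j}(T).
\]
So there is a bounded sequence of scalars $\zeta_j$ with
$\tau(w_jSw_j)+\zeta_j\tau(v_j^*Sw_j)=\theta_j$. The operator
$N=\sum\zeta_jv_j^*$ is bounded, commutes with each $p_j$, and satisfies $N^2=0$
and $Nw_j=0$. Hence $S'=(1+N)S(1-N)$ has
\[
\tau(w_jS'w_j)=\theta_j,\qquad\tau(p_jS'p_j)=\theta_j-\theta_{j-1}.
\]

For the scale $p_j'=p_j-w_j+w_{j-1}$, the operator $S'$ therefore has diagonal
blocks of trace zero. It has width $2$, and $\|S'p_j'\|\le Ch(u_j)$. Apply
Lemma~\ref{lem:band} with the sequences $Cf(u_j)$ and $Mg(u_j)$, where $M\ge1$ will
be chosen below, and undo the similarity. We obtain $S=[A_2,B_2]$ in
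$e^\perp\Mb e^\perp$, with $A_2\in\Ic$ and $B_2\in\Jc$. The operator $B_2$ is
invertible on finite vectors. For $m\ge1$, the matrix $B_2^{-m}$ is tridiagonal for
$(p_j)$, and
\begin{equation}\label{eq:B2}
\|B_2^{-m}p_j\|\le\Big(\frac C{Mg(u_j)}\Big)^m,
\end{equation}
with $C$ independent of $M$.

\emph{Step 3: the off--diagonal corners.} We claim that, for $m\ge0$ and $\xi$
finite for $(p_j)$,
\begin{equation}\label{eq:BU}
\|B_1^mU\xi\|^2\le C^{m+1}\sum_jf(u_j)^2g(u_j)^{2m+2}\|p_j\xi\|^2.
\end{equation}
Since $\|Up_j\|\le Ch(u_j)$, the case $m=0$ is \eqref{eq:orth}. For $m\ge1$, put
$\Gamma=\sum g(4^i)e_i$, and let $Q_\lambda$ be the spectral projection of
$\Gamma^{2m}$ for $(\lambda,\infty)$. As $\bar e_{j-1}Up_j=0$, we have
$Q_\lambda Up_j=0$ unless $g(u_{j-1})^{2m}>\lambda$. So by \eqref{eq:orth},
\[
\|\Gamma^mU\xi\|^2=\int_0^\infty\|Q_\lambda U\xi\|^2\,d\lambda
\le2\sum_jg(u_{j-1})^{2m}\|Up_j\xi\|^2.
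\]
By (b), $\|B_1^mU\xi\|\le C^m\|\Gamma^mU\xi\|$, and \eqref{eq:BU} follows.

By \eqref{eq:B2} and \eqref{eq:BU}, for large $M$ the series
\[
Y\xi=\sum_{m\ge0}B_1^mUB_2^{-m-1}\xi
\]
converges, and $\|Y\xi\|^2\le\sum_jf(u_j)^2\|p_j\xi\|^2$. It defines $Y\in\Ic$ with
$YB_2-B_1Y=U$. The adjoints $B_1^*$ and $B_2^*$ obey the same tridiagonal
estimates, so there is likewise $Y'\in\Ic$ with $Y'B_2^*-B_1^*Y'=V$. Then
\[
T'=\left[\begin{pmatrix}A_1&Y\\-(Y')^*&A_2\end{pmatrix},
\begin{pmatrix}B_1&0\\0&B_2\end{pmatrix}\right].\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

In this section a \emph{single commutator} means $[A,B]$ with $A\in\Ic$ and
$B\in\Jc$.

\begin{cor}\label{cor:sharp}
Suppose $h^\sharp(t)=\sup_{s\le t}(s/t)^{1/2}h(s)$ belongs to $\mu(\Ic\Jc)$
whenever $h$ does. Then every nonexceptional element of $[\Ic,\Jc]$ is a single
commutator.
\end{cor}
\begin{proof}
For $h\ne0$ the function $h^\sharp$ is moderate, and
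$sh(s)\le ns\,h^\sharp(n^2s)$.
\end{proof}

This applies when $\Ic\Jc$ is $\M$, the ideal of $\tau$--compact operators, or the
endpoint space weak--$\Lc_2$.

By \cite[\S5]{DK}, a bounded operator of finite rank and nonzero trace is a sum of
commutators exactly when $\mu(\Ic\Jc)$ allows the behaviour $1/t$ at zero or, in
type II$_\infty$, at infinity. For one commutator both thresholds move.

\begin{cor}
Let $\Ic\Jc$ be moderate, and let $T\in\M$ be nonscalar, of finite rank, with
$\tau(T)\ne0$. Then $T$ is a single commutator if and only if
$t^{-1}\log_+(1/t)\in\mu(\Ic\Jc)$, or $\M$ is of type II$_\infty$ and
$(1+t)^{-1/2}\in\mu(\Ic\Jc)$.
\end{cor}
\begin{proof}
The primitives are $\Phi(s)=a+\tau(T\Pi_s(T))$, with $a=-\tau(T)$ in type II$_1$.
Let $d=\rk T$, and suppose \eqref{eq:main} holds. If $a=0$, taking $s=d$ gives
$h(n^2d)\ge|\tau(T)|/(nd)$. If $a\ne0$ and $t$ is small, taking
$n=\lfloor\frac12\log_2(1/t)\rfloor$ and $s=t/n^2$ gives $h(t)\ge|a|n/(2t)$.

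Conversely, for $a=0$ we have $|\Phi(s)|\le C\min(s,1)$, so \eqref{eq:main} holds
with $h(t)=C(1+t)^{-1/2}$. For $a=-\tau(T)$ we have $|\Phi(s)|\le d\mu_s(T)$, so
only the case $2^ns<d$ needs attention. There $n\le C\log(C/(n^2s))$, and
$h(t)=Ct^{-1}\log_+(C/t)$ works.
\end{proof}

Let $\Lc_p=\{T:\mu(T)\in L^p\}$. For $0\le x\le\infty$ put
\[
w_r(x)=\begin{cases}
(\log(2+x))^{2-r}&0<r<2,\\
\log\log(4+x)&r=2,\\
1&r>2.
\end{cases}
\]

\begin{cor}\label{cor:Lp}
Let $\Ic=\Lc_p$ and $\Jc=\Lc_q$, where $0<p,q\le\infty$ and $1/r=1/p+1/q>0$.
\begin{enumerate}
\item[(i)] A nonexceptional $T\in\Lc_r$ is a single commutator if and only if some
primitive satisfies
\begin{equation}\label{eq:Lp}
\int_{\{\Phi\ne0\}}\Big|\frac{\Phi(s)}s\Big|^r\,
w_r\Big(\frac{|\Phi(s)|}{s\mu_s(T)}\Big)\,ds<\infty.
\end{equation}
\item[(ii)] If $r<1$ or $r>2$, every nonexceptional element of $[\Lc_p,\Lc_q]$ is a
single commutator.
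\item[(iii)] If $1\le r\le2$, some nonexceptional selfadjoint element of
$[\Lc_p,\Lc_q]$ is not a single commutator.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Let $n$ range over $1,2,4,\dots$. Call $(n,s)$ \emph{active} if $n=1$ or
$2^{n+3}s\mu_s(T)\le|\Phi(s)|$. Put $h_n(n^2s)=|\Phi(s)|/(ns)$ if $(n,s)$ is
active, and $h_n(n^2s)=0$ otherwise. Let $h_*=\sup_nh_n$. If $(n,s)$ is active and
$n\ge2$, then by \eqref{eq:cutP},
\begin{equation}\label{eq:flat}
|\Phi(u)-\Phi(s)|\le|\Phi(s)|/2\qquad(s\le u\le2^{n+2}s).
\end{equation}
So each nonzero $h_n(t)$ is within a factor $2$ of $n|\Phi(t)|/t$. Thus $h_*^r$ is
comparable to $\sum h_n^r$, and $\int h_*^r$ is comparable to
\[
\int_0^\infty\Big|\frac{\Phi(s)}s\Big|^r\sum_{n:\,(n,s)\text{ active}}n^{2-r}\,ds,
\]
hence to the integral in \eqref{eq:Lp}. If \eqref{eq:main} holds with
$h\ge\mu(T)$, then $h_*\le3h$. This proves necessity.

Conversely, let $h_*\in L^r$ and $t\le t'\le2t$. For $n\ge8$, \eqref{eq:flat} gives
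$h_n(t)\le8h_{n/2}(t')$. For $n\le4$ we have
$h_n(t)\le8h_1(t)\le16(h_1(t')+\mu_t(T))$. Hence
\[
h_*(t)^r\le C\mu_t(T)^r+C\int_t^\infty h_*(u)^r\,\frac{du}u.
\]
The right side is decreasing and integrable. So $h_*$ and $\mu(T)$ have a common
moderate majorant $h\in\mu(\Lc_r)$, and Lemma~\ref{lem:const} applies.

(ii) By Theorem~\ref{thm:two} we can choose $\Phi$ with $h_1\in L^r$. This settles
$r>2$. With $\lambda=2^n/n^2$, \eqref{eq:flat} gives
$h_n(t)\le2n\lambda h_1(\lambda t)$ for $n\ge2$. Thus
$\int h_n^r\le(2n)^r\lambda^{r-1}\int h_1^r$, which is summable if $r<1$.

(iii) Choose $m_k\ge16$ with $w_r(\sqrt{m_k})\ge k^2$. Take mutually orthogonal
projections $P_k$ and $Q_k$ of traces $a_k$ and $m_ka_k$, and put
\[
T=\sum_{k\ge1}\lambda_k(P_k-m_k^{-1}Q_k),\qquad\text{where }\
\lambda_k^ra_k\int_1^{m_k}x^{-r}\,dx=k^{-2}.
\]
Here the $a_k$ decrease so fast that the total trace is at most $1$, that
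$\lambda_{k+1}/m_{k+1}>\lambda_k$, and that $\sum_{j>k}(1+m_j)a_j\le a_k$.

The primitive $\Phi(s)=\tau(T\Pi_s(T))$ equals $\lambda_ka_k$ on the interval where
$\mu_s(T)=\lambda_k/m_k$, and it vanishes off these intervals. The $k$th interval
contains $[2a_k,m_ka_k]$ and lies in $[a_k,2m_ka_k]$. The decreasing function
\[
\sup_k\lambda_k\min(1,a_k/s)\,1_{(0,2m_ka_k)}(s)
\]
lies in $L^r$ and dominates $|\Phi(s)|/s$ and $\mu_s(T)/2$. So
$T\in[\Lc_p,\Lc_q]$. Each interval $[2a_k,\sqrt{m_k}\,a_k]$ contributes at least
$1/C$ to \eqref{eq:Lp}, which therefore diverges. Any other primitive has a nonzero
limit at $0$, and then \eqref{eq:Lp} diverges because $r\ge1$.
\end{proof}

\section{Ideals of $B(\Hc)$}\label{sec:I}

Now let $\M=\Mb=B(\Hc)$, with $\Hc$ separable and infinite dimensional, and let
$\tau=\Tr$. The definitions are as in type II$_\infty$, except that the only
primitive allowed is $\Phi[T']=\Tr T'$.

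\begin{thm}
Theorems \ref{thm:two} and \ref{thm:one} hold for ideals of $B(\Hc)$. Hence so do
Corollary~\ref{cor:sharp} and parts {\rm(i)} and {\rm(ii)} of
Corollary~\ref{cor:Lp}.
\end{thm}
\begin{proof}
The primitive in Lemma~\ref{lem:nec} is the allowed one, since $T_s=0$ for $s<1$.
The proofs of necessity are otherwise unchanged.

The constructions use the absence of minimal projections only to choose
projections of prescribed trace. In Lemmas \ref{lem:scale} and \ref{lem:angle} and
their applications, use only positive indices, and set the other projections equal
to zero. All prescribed traces are then integers. The normalization of primitives
gives $\phi_0=0$ in Theorem~\ref{thm:two} and $\theta_0=0$ in
Theorem~\ref{thm:one}, as the trace computations require. The first block of each
scale is estimated by the operator norm. In Theorem~\ref{thm:two} this only
requires increasing $f$ and $g$ on a bounded interval. In Theorem~\ref{thm:one} it
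only changes constants, provided $T$ has infinite rank, since $\mu(T)$ is then
bounded below on bounded intervals.

For such $T$ we have $s_i\to\infty$ in Proposition~\ref{prop:model}. Take $\kappa$
to be a small power of $1/4$, choose $i_0$ with $\kappa s_{i_0}\ge1$, and keep only
the $J_i$ with $i\ge i_0$ and the chains with $i>i_0$. All matrix units then have
integer rank. One multiple of $J_{i_0}$ no longer cancels in the commutator. It has
finite rank and trace $\phi_{i_0}$, so $\Tr R_{\le u}=\Phi(4s(u))$ for large $u$
once this term is included. Thus (c) and (d) hold for large arguments as before,
and on bounded intervals because $\mu(T)$ is bounded below there.

It remains to prove sufficiency in Theorem~\ref{thm:one} for $T$ of finite rank. If
$\Tr T=0$, use Theorem~\ref{thm:W}. Otherwise \eqref{eq:main} forces
$h(t)=(1+t)^{-1/2}$ to lie in $\mu(\Ic\Jc)$. Write $h=fg$ by
Lemma~\ref{lem:factor}. Since $T$ is unitarily equivalent to $T_0\otimes P$, with
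$T_0$ a matrix and $P$ a rank one projection, it suffices to represent $P$.

We use a weighted form of Anderson's construction \cite{A}; compare
\cite[\S7]{DFWW} and \cite{LY}. On an orthonormal basis $(\xi_{jk})_{j,k\ge0}$,
writing $n=j+k$, put
\[
U\xi_{jk}=\sqrt{\tfrac{j+1}{(n+1)(n+2)}}\;\xi_{j+1,k},\qquad
V\xi_{jk}=\sqrt{\tfrac{k+1}{(n+1)(n+2)}}\;\xi_{j,k+1}.
\]
These commute, and $[U^*+V,U-V^*]=[U^*,U]+[V^*,V]$ is the projection onto
$\xi_{00}$. Let $\rho_n=(g(n^2)/f(n^2))^{1/2}$, so that
$|\log(\rho_{n+1}/\rho_n)|\le C/(n+1)$. Conjugate the matrices $U^*+V$ and $U-V^*$
by the diagonal matrix with entries $\rho_n^{\,j-k}$. Their commutator is
unchanged. The first lowers $j-k$ by one and the second raises it by one, so their
entries become $O(f(n^2))$ and $O(g(n^2))$, respectively. Each has at most two
nonzero entries in any row or column, so they belong to $\Ic$ and $\Jc$.
\end{proof}

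\end{document}
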